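\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Reducible surgery in lens spaces and the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\begin{abstract}
Gainullin disproved Baker's cabling conjecture for lens spaces by finding a hyperbolic null-homologous knot of genus one in $L(15,4)$ with a surgery to $L(5,3)\# L(3,2)$. We give a short proof of this theorem by filling two cusps of the Borromean rings. The reducible surgery and the Seifert surface are then immediate, the lens space is read off from a Heegaard torus, and hyperbolicity follows from the $2\pi$-theorem. The same argument gives an infinite family of counterexamples.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Surgery on a hyperbolic knot seldom creates an essential sphere, and according to the Cabling Conjecture \cite{GS} it never does so in $S^3$. Lens spaces behave differently. Boyer and Zhang \cite[Example 7.8]{BZ} used the Whitehead link to produce a hyperbolic knot in a lens space with a non-prime surgery. Baker \cite{Baker} placed this and the later examples in a single family, and made a conjecture which includes the following statement.

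\begin{conj}[Baker]
A non-prime manifold obtained by surgery on a hyperbolic knot in a lens space has the form $L(r,1)\# L(s,1)$.
\label{conj:baker}
\end{conj}

Gainullin \cite{Gainullin} showed that this is false.

\begin{theorem}[Gainullin]
The lens space $L(15,4)$ contains a hyperbolic null-homologous knot of genus $1$ on which some surgery yields $L(5,3)\# L(3,2)$.
\label{main}
\end{theorem}

His proof starts from a Seifert fibred surgery on the $(-3,3,5)$-pretzel knot and a seiferter for it, both due to Mattman, Miyazaki and Motegi \cite{MMM}. The lens space is found by studying how Seifert invariants change under twisting along a seiferter. Hyperbolicity is deduced from Baker's classification of the non-hyperbolic knots in lens spaces with non-prime surgeries. This leaves four cases, whose exclusion uses the Cyclic Surgery Theorem and the classifications of Klein bottles and of Seifert fibred knot exteriors in lens spaces.

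The proof given here needs none of these results. We perform surgery on the Borromean rings with coefficients $3$, $5/2$ and $1$, and take the core of the last solid torus. Apart from textbook facts on surgery and Seifert fibrations, we use only the $2\pi$-theorem combined with Thurston's hyperbolisation theorem; the latter also underlies Baker's classification. Replacing $5/2$ by $3+1/n$ costs nothing, so we prove the following statement, of which Theorem \ref{main} is the case $n=-2$.

\begin{theorem}
For every integer $n$ with $|n|\geq 2$, the lens space $L(9n+3,3n+2)$ contains a hyperbolic null-homologous knot $K_n$ of genus $1$ on which some surgery yields $L(3n+1,-n)\# L(3,2)$.
\label{family}
\end{theorem}

Since $n\not\equiv\pm1$ modulo $3n+1$, each $K_n$ contradicts Conjecture \ref{conj:baker}.\footnote{It is reported in \cite{Gainullin} that Baker found counterexamples too. We have not seen them and do not know whether they overlap with ours. Nor do we claim that $K_{-2}$ is isotopic to the knot of \cite{Gainullin}.}

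The manifolds involved have been much studied. The hyperbolic structure on the Borromean complement is due to Thurston \cite{Thurston}. Its decomposition into eight bipyramids can be found in \cite{MartelliTori} and, in terms of octants, in \cite{GenBor}; its well-known description inside the $3$-torus can be found in \cite{HP}. Surgery with coefficient $1$ on one ring gives the Whitehead link, whose relation to punctured torus bundles appears in \cite{HMW} and whose lens space surgeries are listed in \cite{MP,KMS}. The hyperbolicity of our fillings could also be extracted from the triangulations of Ham and Purcell \cite{HamP} or from Martelli's computer-assisted classification \cite{MartelliChain}, and Baker \cite{Baker} already used slope lengths for his own examples. Our contribution is to observe that these fillings prove Theorem \ref{main}, and to verify this directly, without relying on any of those results.

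\section{Overview of the construction}
\label{sec:overview}

As in \cite{Gainullin}, $L(p,q)$ is the oriented manifold given by $-p/q$-surgery on the unknot. Thus $L(p,q)=L(-p,-q)=L(p,q+p)$.

Let $X$ be the exterior of the Borromean rings $B_1\cup B_2\cup B_3\subset S^3$, with standard meridians $\mu_i$ and longitudes $\lambda_i$. The slope $p/q$ on the $i$-th boundary torus is $p\mu_i+q\lambda_i$. We write $X(r_1,r_2,r_3)$ for the filling along slopes $r_i$, with a dot for a torus that is left unfilled.

Put $r=3+1/n$, and let $K_n$ be the core of the third solid torus in $X(3,r,1)$. Its exterior is $X(3,r,\cdot)$. Any two of the rings form an unlink, so one of the surgeries on $K_n$ is
\begin{equation}
X(3,r,\infty)=L(3,2)\# L(3n+1,-n).
\label{eq:reducible}
\end{equation}

It remains to identify $X(3,r,1)$, to prove that $K_n$ is hyperbolic and to find its genus. We use two standard tools. The first is Lickorish's observation \cite{Lickorish} about a knot lying on a two-sided surface in an oriented $3$-manifold: $-1/k$-surgery, measured against the surface framing, amounts to cutting along the surface and regluing by the $k$-th power of a Dehn twist along the knot. The handedness of this twist is fixed by the ambient orientation.

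The second is the $2\pi$-theorem of Gromov and Thurston, combined with hyperbolisation for Haken manifolds. For this formulation see \cite[Theorem 1.1]{FKP} and the remark following it.

\begin{theorem}
Let $M$ be a complete orientable hyperbolic $3$-manifold of finite volume. Choose disjoint horoball neighbourhoods of some, but not all, of its cusps, and on the boundary of each choose a slope of length greater than $2\pi$. Then the manifold obtained by filling along these slopes is hyperbolic.
\label{twopi}
\end{theorem}

\section{Two descriptions of the Borromean exterior}
\label{sec:borromean}

We need to see $X$ both inside the $3$-torus and as a hyperbolic manifold. The two descriptions come from the same polyhedron. Indices are read modulo $3$.

\begin{prop}
\label{prop:borromean}
\leavevmode
\begin{itemize}
\item[(a)] $X$ is the exterior in $T^3=(\mathbb{R}/2\mathbb{Z})^3$ of the three circles
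$$R_i=\{x_{i-1}=0,\ x_{i+1}=1\}.$$
The curve $\lambda_i$ is a meridian of $R_i$, and $\mu_i$ is a translate of $R_i$.
\item[(b)] The interior of $X$ has a complete hyperbolic metric of finite volume. The first and second cusps have disjoint open horoball neighbourhoods, on whose boundaries the slope $p/q$ has length $2\sqrt{p^2+4q^2}$ and $\sqrt{p^2+4q^2}$ respectively.
\end{itemize}
\end{prop}

\begin{proof}
Let $P$ be a triangular bipyramid with apexes $o,o'$ and with its equatorial vertices $v_1,v_2,v_3$ deleted. Name its faces $F_i=ov_iv_{i+1}$ and $F_i'=o'v_iv_{i-1}$. Take eight copies of $P$, indexed by $\{\pm\}^3$. Whenever two indices differ only in the $i$-th sign, glue the two copies by the identity along $F_i\cup F_i'$. Call the result $Z$.

The link of $v_i$ in $P$ is a quadrilateral with sides in $F_i,F_{i-1},F_i',F_{i+1}'$, in this order. Its eight copies form a torus, tiled as a $2\times4$ grid. The \emph{short loop} of the grid crosses $F_i$ and $F_i'$ once each, and the \emph{long loop} crosses $F_{i-1}$ and $F_{i+1}'$ twice each.

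(a) Realise the Borromean rings in $\mathbb{R}^3\cup\{\infty\}$ as the ellipses
$$B_i=\{x_i=0,\ x_{i+1}^2+x_{i-1}^2/4=1\}.$$
The coordinate planes cut $S^3$ into eight octants. Shrinking the arc of each $B_i$ in an octant to a deleted vertex $v_i$ turns the octant into $P$, with $o=0$ and $o'=\infty$. The faces $F_i$ and $F_i'$ are the parts of the wall $x_i=0$ inside and outside $B_i$. Hence the link complement is $Z$. The short loop is $\mu_i$, and the long loop is $B_i$ pushed off its plane, which is $\lambda_i$.

Likewise the tori $x_i=0$ and $x_i=1$ cut $T^3$ into eight cubes, each meeting $R_1\cup R_2\cup R_3$ in three disjoint edges. Shrinking these edges to deleted vertices turns the cube into $P$, with $F_i=\{x_i=0\}$ and $F_i'=\{x_i=1\}$. So this complement is also $Z$. Now the short loop is a translate of $R_i$ and the long loop is a meridian of $R_i$.

(b) In the upper half-space $\{(x,y,h):h>0\}$, realise $P$ as the region over the square $[0,1]^2$ and outside the unit hemispheres centred at $(0,0,0)$ and $(1,1,0)$. Its vertices are
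$$v_1=\infty,\quad v_2=(1,0,0),\quad v_3=(0,1,0),\quad o=(0,0,1),\quad o'=(1,1,1).$$
All dihedral angles are right angles. In $Z$ four copies of $P$ surround each edge, eight surround each apex, and horospherical cross-sections match up. So $Z$ is a complete hyperbolic manifold of finite volume.

Inversion in the sphere of radius $\sqrt2$ about $v_2$ exchanges $v_1$ with $v_2$ and fixes the other three vertices, so it is an isometry of $P$. At $v_1$ take the neighbourhood $P\cap\{h>1\}$. At $v_2$ take the image of $P\cap\{h>2\}$ under the inversion. This image lies below height $1$, so the two neighbourhoods are disjoint. They are bounded by Euclidean squares of side $s=1$ and $s=1/2$ respectively, and their copies form disjoint cusp neighbourhoods in $Z$. On the boundary of each, $\mu_i$ and $\lambda_i$ are perpendicular and have lengths $2s$ and $4s$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{family}}
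\label{sec:proof}

Fix $n$ with $|n|\geq2$. The reducible surgery on $K_n$ is given by \eqref{eq:reducible}.

\subsection{The lens space}

We first show that $E=X(3,\cdot,1)$ is Seifert fibred. The coordinate $x_2$ fibres the exterior of $R_2$ in $T^3$ by once-punctured tori. The circles $R_1$ and $R_3$ lie in different fibres and run in the two coordinate directions. By Proposition \ref{prop:borromean}(a), with $T^3$ oriented as $X$ is, the slopes $3$ and $1$ are the $-1/3$-surgery on $R_1$ and the $-1$-surgery on $R_3$, measured against these fibres. Thus $E$ is a once-punctured torus bundle whose monodromy is isotopic, in a suitable basis, to the linear map
$$
A=\begin{pmatrix}1&3\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}=\begin{pmatrix}-2&3\\-1&1\end{pmatrix}.
$$
This matrix has trace $-1$, hence order $3$. On the closed torus it has $\det(A-I)=3$ fixed points, one of which is the puncture, and the quotient is a sphere. So $E$ is Seifert fibred over the disc with two exceptional fibres, both of multiplicity $3$.

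Let $\phi$ be the slope of the Seifert fibres on $\partial E$ and let $d=|\mu_2\cdot\phi|$. Filling $E$ along $\mu_2$ gives $X(3,\infty,1)=L(3,2)$, because $B_1\cup B_3$ is an unlink. Killing the fibre in the fundamental group of this filling leaves
$$\langle a,b\mid a^3=b^3=(ab)^d=1\rangle,$$
which is abelian only if $d=1$. Therefore $d=1$, and the Seifert fibration extends over $L(3,2)$ with $B_2$ as an ordinary fibre. In particular $B_2$ lies on a Heegaard torus $T$ which is a union of fibres and separates the two exceptional ones. This torus gives $B_2$ the framing $\phi$, and $B_2$ has intersection number $\pm3$ with the meridian of each Heegaard solid torus.

The splitting presents $L(3,2)$ as $3$-surgery on an unknot $U$, with $T$ the boundary of a tubular neighbourhood of $U$. (The coefficient can be normalised to $\pm3$, and $-3$ would give $L(3,1)$, a different oriented manifold.) Let $m$ and $l$ be the meridian and longitude of $U$, so that the two solid tori have meridians $l$ and $3m+l$. Up to sign, the only primitive class having intersection number $\pm3$ with both is
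$$B_2=3m+2l.$$
Regarded in $S^3$, this curve has surface framing $6$ and links $U$ three times. After the surgery on $U$ its surface framing is therefore $6-3^2/3=3$. In other words, $\phi=3\mu_2+\lambda_2$.

The slope $r=(3n+1)/n$ is thus $\mu_2+n\phi$. Filling $E$ along it changes the gluing along $T$ by an $n$-fold Dehn twist along $B_2$, which replaces the meridian $3m+l$ by
$$3m+l\pm3n(3m+2l)=(3\pm9n)m+(1\pm6n)l.$$
The Borromean rings have zero linking numbers, so $H_1(X(3,r,1))$ has order $|9n+3|$, and the sign must be $+$. Hence $X(3,r,1)$ is the $(9n+3)/(6n+1)$-surgery on $U$, that is,
$$X(3,r,1)=L(9n+3,-6n-1)=L(9n+3,3n+2).$$

\subsection{Hyperbolicity}

By Proposition \ref{prop:borromean}(b), the slope $3$ on the first cusp and the slope $r$ on the second have lengths
$$\sqrt{52}\qquad\text{and}\qquad\sqrt{(3n+1)^2+4n^2}\geq\sqrt{41}.$$
Both exceed $2\pi$, since $4\pi^2<40$. This remains true after shrinking the cusp neighbourhoods slightly to make their closures embedded and disjoint. By Theorem \ref{twopi}, the exterior $X(3,r,\cdot)$ of $K_n$ is hyperbolic.

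\subsection{The genus}

The torus $x_3=1/2$ in $T^3$ misses $R_1$ and $R_2$ and meets $R_3$ once, so $\lambda_3$ bounds a once-punctured torus in $X$. As $\lambda_3$ meets the meridian $\mu_3+\lambda_3$ of $K_n$ once, this is a Seifert surface for $K_n$. So $K_n$ is null-homologous. A hyperbolic knot does not bound a disc, so the genus is exactly $1$.

This proves Theorem \ref{family}. For $n=-2$ the ambient space is $L(-15,-4)=L(15,4)$ and the surgery yields $L(-5,2)\# L(3,2)=L(5,3)\# L(3,2)$, which proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Baker} K. L. Baker, \emph{A cabling conjecture for knots in lens spaces}, arXiv:1306.0596.

\bibitem{BZ} S. Boyer and X. Zhang, \emph{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. (2) \textbf{148} (1998), 737--801.

\bibitem{FKP} D. Futer, E. Kalfagianni and J. S. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008), 429--464.

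\bibitem{Gainullin} F. Gainullin, \emph{Reducible surgery in lens spaces and seiferters}, arXiv:1505.04428.

\bibitem{GenBor} \emph{Generalized Borromean rings as real algebraic links, and the geometry of their complements}, preprint, arXiv:2612.41601.

\bibitem{GS} F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 89--102.

\bibitem{HamP} S. L. Ham and J. S. Purcell, \emph{Geometric triangulations and highly twisted links}, arXiv:2005.11899.

\bibitem{HMW} C. D. Hodgson, G. R. Meyerhoff and J. R. Weeks, \emph{Surgeries on the Whitehead link yield geometrically similar manifolds}, Topology '90, de Gruyter, 1992, 195--206.

\bibitem{HP} C. O. Y. Hui and J. S. Purcell, \emph{On the geometry of rod packings in the 3-torus}, arXiv:2212.04662.

\bibitem{KMS} T. Kadokami, N. Maruyama and M. Shimozawa, \emph{Lens surgeries along the $n$-twisted Whitehead link}, arXiv:1205.2311.

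\bibitem{Lickorish} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. (2) \textbf{76} (1962), 531--540.

\bibitem{MartelliChain} B. Martelli, \emph{Dehn surgery on the minimally twisted seven-chain link}, arXiv:1808.08430.

\bibitem{MartelliTori} B. Martelli, \emph{Five tori in $S^4$}, arXiv:2401.03460.

\bibitem{MP} B. Martelli and C. Petronio, \emph{Dehn filling of the ``magic'' 3-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem{MMM} T. Mattman, K. Miyazaki and K. Motegi, \emph{Seifert-fibered surgeries which do not arise from primitive/Seifert-fibered constructions}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4045--4055.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
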